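\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbf{K}}
\newcommand{\id}{\mathit{id}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lax}[1]{[#1,\K]^{J}}

\begin{document}

\title{General saturation without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saturation reduces weak and time-abstract equivalences to strong ones. The framework of Brengos and Peressotti for timed systems rests on their general saturation theorem: for lax functors into a left distributive category with non-empty joins, change of base along a surjective monoid homomorphism has a left adjoint. We give a short proof that uses no approximants, no induction and no continuity. The saturation is a single join, that of all endomorphisms satisfying the inequalities required by the adjunction. The same argument yields the spectrum of behavioural equivalences. We also recover the iterative formula of the original statement under the continuity hypothesis used in the original proof, and show that without this hypothesis the iteration has to be transfinite.
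\end{abstract}

\maketitle

\section{Introduction}

In the coalgebraic approach to concurrency, a system with silent moves can be regarded as an endomorphism in an order enriched Kleisli category. Its weak bisimulations are then the strong bisimulations of its \emph{saturation}, a reflexive and transitive closure that is characterised by an adjunction \cite{BMP}.

Brengos and Peressotti \cite{BP16,BP19} carried this idea over to timed systems. They model a system as a lax functor from a monoid $M$ to an order enriched category $\K$. A surjective homomorphism $q\colon M\to N$ specifies what an observer forgets, for instance durations or the division of a run into steps. Their main theorem \cite[Theorem~4.2]{BP19} asserts that, when $\K$ has non-empty joins and is left distributive, change of base along $q$ has a left strict $2$-adjoint $\Sigma_q$ which is the identity on carriers and morphisms. It also gives $\Sigma_q$ as the join of a chain of approximants $\Pi_{n,i}$, $i<\omega$. Their behavioural equivalences, and the spectrum that these form, are all defined through $\Sigma_q$.

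The original proof starts from the approximants. It interchanges joins and composition to show that their limit is a lax functor, makes a second calculation for functoriality, and obtains the universal property by induction along the chain.

In this paper we start from the universal property. It requires the saturated system to satisfy certain inequalities, and we take the greatest family of endomorphisms that satisfies them. The adjunction then holds by construction. What is left to check is that this family is a lax functor, and this amounts to pasting two squares.

\subsection*{Synopsis and related work}
After the definitions of Section~\ref{sec:background}, the paper proceeds by:
\begin{itemize}
\item proving the adjunction under the hypotheses of \cite{BP19}, with left distributivity needed only for the arrows allowed as morphisms of systems (Theorem~\ref{thm:main});
\item deriving the explicit formula for $\Sigma_q$ (Proposition~\ref{prop:formula});
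\item obtaining the comparison of behavioural equivalences and their spectrum (Theorem~\ref{thm:compare} and Section~\ref{sec:timed}).
\end{itemize}
Final remarks are in Section~\ref{sec:conclusion}. No proof relies on an outside result.

One clause of \cite[Theorem~4.2]{BP19} needs a correction. The proof of the formula uses continuity of composition in both arguments. This was assumed in the conference version \cite{BP16}, but does not follow from the hypotheses printed in \cite{BP19}, and without it the formula is false (Example~\ref{ex:omega}). We prove the formula as printed when composition is continuous, and its transfinite version in general. The adjunction itself needs no extra hypothesis.

The closest earlier proofs are those of \cite{BP16,BP19}. They extend work of Brengos on lax functors \cite{Brengos} and of Brengos, Miculan and Peressotti on single endomorphisms \cite[Theorem~3.12]{BMP}; all of these assume or use continuity. For lax functors into the category of relations the left adjoint appears in Niefield \cite{Niefield}, and Soboci\'nski \cite{Sobocinski} connected it with weak simulation.

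The ideas behind our argument are classical. Building a left adjoint as the structure induced by all maps into objects of the target category is the method of Wyler's taut lift theorem \cite{Wyler}, \cite[\S21]{AHS}. Solving $f\circ x\le y\circ f$ for the greatest $x$ is residuation, which Pratt \cite{Pratt} used to reason about the Kleene star without iterating. The observation that a greatest compatible element is automatically reflexive and transitive also underlies Pous's companion \cite{Pous}. Our contribution is to apply these ideas to general saturation.

\section{Categorical background}\label{sec:background}

A category $\K$ is \emph{order enriched} if its hom-sets are posets and composition is monotone in each argument. It \emph{has non-empty joins} if every non-empty subset of a hom-set has a supremum. A \emph{strict $2$-adjunction} between order enriched categories is an adjunction between locally monotone functors whose bijections of hom-sets are order isomorphisms.

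Let $J$ be a wide subcategory of $\K$, that is, one containing all objects. The usual example is $\mathbf{Set}$ inside the Kleisli category of a monad on $\mathbf{Set}$.

\begin{definition}
An order enriched category $\K$ with non-empty joins is \emph{$J$-left distributive}, respectively \emph{$J$-right distributive}, if
\[
f\circ\bigvee A=\bigvee_{x\in A}f\circ x,
\qquad\text{respectively}\qquad
\Big(\bigvee A\Big)\circ f=\bigvee_{x\in A}x\circ f,
\]
for every arrow $f$ of $J$ and every non-empty set $A$ of parallel arrows composable with $f$. The prefix is omitted when $J=\K$. Composition is \emph{$\omega$-continuous} if it preserves joins of ascending $\omega$-chains in each argument.
\end{definition}

Each form of distributivity passes from $J$ to its wide subcategories. In particular, a left distributive category is $J$-left distributive for every $J$.

\section{General saturation and behavioural equivalences}\label{sec:saturation}

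The definitions in this section are those of \cite[\S4]{BP19}. We fix an order enriched category $\K$, a wide subcategory $J$, and a surjective monoid homomorphism $q\colon M\to N$ (equivalently, a full functor between one-object categories).

\subsection{Lax functors}

A \emph{lax functor} $\pi$ from $M$ to $\K$ consists of an object $X$, its \emph{carrier}, and arrows $\pi_m\colon X\to X$ for $m\in M$, such that
\[
\id_X\le\pi_1
\qquad\text{and}\qquad
\pi_m\circ\pi_{m'}\le\pi_{mm'}.
\]
A \emph{morphism} $f\colon\pi\to\pi'$ is an arrow of $J$ between the carriers such that
\[
f\circ\pi_m\le\pi'_m\circ f\qquad\text{for all }m\in M.
\]
It is \emph{strict} if all these inequalities are equalities. With the composition and order of $\K$, lax functors and their morphisms form an order enriched category $\Lax{M}$. For lax functors on a common carrier, $\pi\le\pi'$ means that $\pi_m\le\pi'_m$ for all $m$.

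The \emph{change-of-base functor} $\Lax{N}\to\Lax{M}$ is the identity on carriers and morphisms, and sends $\rho$ to the lax functor $\rho q$ given by $(\rho q)_m=\rho_{q(m)}$.

\subsection{Saturation}

\begin{definition}
The category $\K$ \emph{admits $q$-saturation} with respect to $J$ if the change-of-base functor has a left strict $2$-adjoint.
\end{definition}

\begin{theorem}\label{thm:main}
If $\K$ has non-empty joins and is $J$-left distributive, then it admits $q$-saturation with respect to $J$. The left adjoint $\Sigma_q$ is the identity on carriers and morphisms. For $\pi$ with carrier $X$ and $n\in N$, the arrow $\Sigma_q(\pi)_n$ is the greatest element of
\[
S_n=\left\{x\in\K(X,X)\;\middle|\;
\begin{array}{l}
f\circ x\le\rho_n\circ f\text{ for every }\rho\in\Lax{N}\\
\text{and every morphism }f\colon\pi\to\rho q
\end{array}\right\}.
\]
\end{theorem}

\begin{proof}
By the definition of a morphism, $\pi_m\in S_{q(m)}$. As $q$ is surjective, no $S_n$ is empty. So we may put $\sigma_n=\bigvee S_n$, and
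\begin{equation}\label{eq:unit}
\pi_m\le\sigma_{q(m)}.
\end{equation}
For every $f\colon\pi\to\rho q$, $J$-left distributivity gives
\begin{equation}\label{eq:square}
f\circ\sigma_n=\bigvee_{x\in S_n}f\circ x\le\rho_n\circ f,
\end{equation}
so $\sigma_n\in S_n$. Since $\rho$ is lax, we also have $f\circ\id_X\le\rho_1\circ f$ and, using \eqref{eq:square} twice,
\[
f\circ\sigma_n\circ\sigma_{n'}
\le\rho_n\circ f\circ\sigma_{n'}
\le\rho_n\circ\rho_{n'}\circ f
\le\rho_{nn'}\circ f.
\]
Thus $\id_X\in S_1$ and $\sigma_n\circ\sigma_{n'}\in S_{nn'}$. Hence $\id_X\le\sigma_1$ and $\sigma_n\circ\sigma_{n'}\le\sigma_{nn'}$, so $\Sigma_q(\pi)=\sigma$ is a lax functor.

Every morphism $\pi\to\rho q$ is a morphism $\sigma\to\rho$ by \eqref{eq:square}, and the converse holds by \eqref{eq:unit}. We therefore have an equality of posets
\begin{equation}\label{eq:adj}
\Lax{N}(\Sigma_q(\pi),\rho)=\Lax{M}(\pi,\rho q).
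\end{equation}
Finally, a morphism $\pi\to\pi'$ is a morphism $\pi\to\Sigma_q(\pi')q$ by \eqref{eq:unit}, hence a morphism $\Sigma_q(\pi)\to\Sigma_q(\pi')$ by \eqref{eq:adj}. So $\Sigma_q$ is a locally monotone functor, and \eqref{eq:adj} is natural because both functors leave the underlying arrows unchanged.
\end{proof}

The condition defining $S_n$ may range over a proper class, but $S_n$ is a subset of a hom-set, so $\K$ need not be small. From now on $\K$ and $J$ satisfy the hypotheses of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:least}
For $\pi\in\Lax{M}$ and $\rho\in\Lax{N}$ on the same carrier,
\[
\Sigma_q(\pi)\le\rho\iff\pi\le\rho q.
\]
Consequently $\Sigma_q(\pi)$ does not depend on $J$, we have $\Sigma_q(\rho q)=\rho$, and $\Sigma_{q'}\circ\Sigma_q=\Sigma_{q'q}$ for every surjective homomorphism $q'\colon N\to N'$.
\end{corollary}

\begin{proof}
The two conditions say that the identity belongs to the two sides of \eqref{eq:adj}. So $\Sigma_q(\pi)$ is the least lax functor $\rho$ with $\pi\le\rho q$, a description that does not involve $J$. The other two claims follow from the equivalences
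\begin{gather*}
\Sigma_q(\rho q)\le\rho'\iff\rho q\le\rho'q\iff\rho\le\rho',\\
\Sigma_{q'}(\Sigma_q(\pi))\le\rho''\iff\pi\le\rho''q'q\iff\Sigma_{q'q}(\pi)\le\rho'',
\end{gather*}
for lax functors $\rho'$ from $N$ and $\rho''$ from $N'$ on the same carrier.
\end{proof}

We can now identify $\Sigma_q(\pi)$ with the limit of the approximants of \cite{BP19}, which we continue through the ordinals:
\begin{align*}
\Pi_{n,0}&=\bigvee\{\pi_m\mid q(m)=n\},\\
\Pi_{n,i+1}&=\bigvee\{\Pi_{n_1,i}\circ\dots\circ\Pi_{n_l,i}\mid l\ge1,\ n_1\cdots n_l=n\},\\
\Pi_{n,\lambda}&=\bigvee_{i<\lambda}\Pi_{n,i}\qquad\text{for limit ordinals }\lambda.
\end{align*}
Parts (a) and (c) below are the formulas of \cite[Theorems~4.2 and~4.3]{BP19}.

\begin{proposition}\label{prop:formula}
The equality $\Sigma_q(\pi)_n=\Pi_{n,i}$ holds for all $n\in N$:
\begin{enumerate}
\item[(a)] for $i=\omega$, if composition is $\omega$-continuous;
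\item[(b)] for all sufficiently large $i$, with no further hypothesis;
\item[(c)] for $i=0$, if $\K$ is left and right distributive.
\end{enumerate}
\end{proposition}

\begin{proof}
Taking $l=1$ shows that $\Pi_{n,i}$ ascends with $i$. In particular $\pi_m\le\Pi_{q(m),i}$ and $\id\le\pi_1\le\Pi_{1,i}$. Since $\Sigma_q(\pi)$ is lax and satisfies \eqref{eq:unit}, induction on $i$ gives $\Pi_{n,i}\le\Sigma_q(\pi)_n$. By Corollary~\ref{cor:least}, equality holds from stage $i$ onwards as soon as
\begin{equation}\label{eq:stage}
\Pi_{n,i}\circ\Pi_{n',i}\le\Pi_{nn',i}\qquad\text{for all }n,n'\in N.
\end{equation}
In (a), the left-hand side is the join of the arrows $\Pi_{n,j}\circ\Pi_{n',k}$ with $j,k<\omega$, and each of these is below $\Pi_{nn',\max(j,k)+1}$. In (b), an ascending sequence in the set $\K(X,X)^N$, indexed by all ordinals, takes the same value at some stages $i$ and $i+1$; this gives \eqref{eq:stage}. In (c), the left-hand side is the join of the arrows $\pi_m\circ\pi_{m'}$ with $q(m)=n$ and $q(m')=n'$, and each of these is below $\pi_{mm'}\le\Pi_{nn',0}$.
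\end{proof}

Left distributivity cannot replace continuity in part (a).

\begin{example}\label{ex:omega}
For a complete lattice $L$, let $\K_L$ be the one-object category of monotone maps $L\to L$, ordered pointwise and composed in reverse: $(f\circ g)(a)=g(f(a))$. Joins are computed pointwise, so $\K_L$ is left distributive.

Let $L$ be the ordinals up to and including $\top=\omega^\omega+1$. For an ordinal $\beta$, put $s_\beta(a)=\min(a+\beta,\top)$. The $l$-th power of $s_\beta$ is $s_{\beta\cdot l}$, and the join of these powers is $s_{\beta\cdot\omega}$. Take $q\colon(\mathbb N,+,0)\to1$ and $\pi_k=s_k$. Omitting the index $n$, we get $\Pi_i=s_{\omega^{i+1}}$ for $i<\omega$, and so $\Pi_\omega=s_{\omega^\omega}$. But
\[
(\Pi_\omega\circ\Pi_\omega)(0)=\top>\omega^\omega=\Pi_\omega(0),
\]
so $\Pi_\omega$ is not a lax functor. The step of the original proof that fails here is the interchange of composition with the joins of both chains.
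\end{example}

\subsection{Behavioural equivalences}

\begin{definition}
An arrow $f$ of $J$ is a \emph{$q$-behavioural morphism} for $\pi\in\Lax{M}$ if it is a strict morphism $\Sigma_q(\pi)\to\rho$ for some $\rho\in\Lax{N}$. A \emph{$q$-bisimulation} for $\pi$ is a kernel pair in $J$ of such an arrow.
\end{definition}

To compare these notions one needs saturation to preserve strictness \cite[Proposition~4.6]{BP19}. The proof is the mirror image of that of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:strict}
Let $\K$ be also $J$-right distributive. If $f\colon\pi\to\pi'$ is strict, then so is $f\colon\Sigma_q(\pi)\to\Sigma_q(\pi')$.
\end{proposition}

\begin{proof}
Write $\sigma=\Sigma_q(\pi)$, let $Y$ be the carrier of $\pi'$, and put
\[
T_n=\{y\in\K(Y,Y)\mid y\circ f\le f\circ\sigma_n\}.
\]
Strictness and \eqref{eq:unit} give $\pi'_m\in T_{q(m)}$. So $\rho_n=\bigvee T_n$ exists, and it lies in $T_n$ by $J$-right distributivity. We have $\id_Y\in T_1$, and $\rho_n\circ\rho_{n'}\in T_{nn'}$ because
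\[
\rho_n\circ\rho_{n'}\circ f\le\rho_n\circ f\circ\sigma_{n'}\le f\circ\sigma_n\circ\sigma_{n'}\le f\circ\sigma_{nn'}.
\]
Hence $\rho$ is a lax functor with $\pi'\le\rho q$. Corollary~\ref{cor:least} now gives $\Sigma_q(\pi')_n\circ f\le\rho_n\circ f\le f\circ\sigma_n$. The opposite inequality holds because $\Sigma_q$ is a functor.
\end{proof}

The next result comprises \cite[Theorems~4.11 and~4.13]{BP19}.

\begin{theorem}\label{thm:compare}
Let $\pi\in\Lax{M}$.
\begin{enumerate}
\item[(a)] Let $\K$ be also $J$-right distributive and let $q'\colon N\to N'$ be a surjective homomorphism. Every $q$-behavioural morphism for $\pi$ is $q'q$-behavioural. Hence every $q$-bisimulation is a $q'q$-bisimulation.
\item[(b)] Let $I$ be a wide subcategory of $J$. Every $q$-behavioural morphism for $\pi$ with respect to $I$ is one with respect to $J$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $f\colon\Sigma_q(\pi)\to\rho$ is strict, then Proposition~\ref{prop:strict}, applied to $q'$, shows that $f\colon\Sigma_{q'}(\Sigma_q(\pi))\to\Sigma_{q'}(\rho)$ is strict. Its domain is $\Sigma_{q'q}(\pi)$ by Corollary~\ref{cor:least}.

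(b) By the same corollary, $I$ and $J$ give the same $\Sigma_q(\pi)$, so the equations required of $f$ are the same.
\end{proof}

Part (b) carries over to bisimulations whenever the inclusion of $I$ in $J$ preserves the kernel pair concerned. The right distributivity in part (a) is not repeated in the statement of \cite[Theorem~4.11]{BP19}, but it enters the proof there through Proposition~4.6. It cannot be dropped.

\begin{example}
Let $L$ be the ordinals up to and including $\omega+1$, and take $J=\K=\K_L$. Let $h$ send each finite $k$ to $k+1$ and fix $\omega$ and $\omega+1$. Let $f$ send $\omega$ to $\omega+1$ and fix everything else. Since $f$ and $h$ commute, $f$ is $\id_{\mathbb N}$-behavioural for $\pi_k=h^k$. The join $\sigma=\bigvee_k h^k$ is the idempotent map $a\mapsto\max(a,\omega)$, so it is the saturation of $\pi$ along $\mathbb N\to1$. Now $(f\circ\sigma)(0)=\omega$, whereas $(\rho\circ f)(0)=f(\rho(0))\ne\omega$ for every $\rho$. Thus $f$ is not behavioural for $\mathbb N\to1$.
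\end{example}

\section{Behavioural equivalences for timed systems}\label{sec:timed}

Let $\T$ be a monoid of durations and $\T^*$ the free monoid on its elements. Following \cite[\S5]{BP19}, a timed system is a family of endomorphisms $\alpha_t\colon X\to X$ in $\K$, indexed by $t\in\T$. It is modelled by the functor from $\T^*$ that sends $t_1\dots t_k$ to $\alpha_{t_1}\circ\dots\circ\alpha_{t_k}$.

Write $\varepsilon\colon\T^*\to\T$ for the homomorphism that sums a sequence of durations, and $\ell\colon\T^*\to\mathbb N$ for its length. The four modes of observation in \cite[\S6]{BP19} correspond to the following surjections out of $\T^*$.
\[
\begin{array}{l|cc}
 & \text{strong} & \text{weak}\\ \hline
\text{timed} & \id\colon\T^*\to\T^* & \varepsilon\colon\T^*\to\T\\
\text{time-abstract} & \ell\colon\T^*\to\mathbb N & {!}\colon\T^*\to1
\end{array}
\]
The remaining distinction, between bisimulation and language equivalence, is made by drawing behavioural morphisms from a smaller or a larger wide subcategory, $I\subseteq J$. For a fixed timed system, let $B(q,I)$ and $B(q,J)$ be the resulting classes of $q$-behavioural morphisms.

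\begin{corollary}[Spectrum]
Let $\K$ have non-empty joins and be $J$-left and $J$-right distributive. The eight classes form a cube of inclusions: for $H\in\{I,J\}$,
\[
B(\id,H)\subseteq B(\varepsilon,H)\subseteq B({!},H),
\qquad
B(\id,H)\subseteq B(\ell,H)\subseteq B({!},H),
\]
and $B(q,I)\subseteq B(q,J)$ for each $q\in\{\id,\varepsilon,\ell,{!}\}$.
\end{corollary}

\begin{proof}
Both $\varepsilon$ and $\ell$ factor through $\id$, and ${!}$ factors through each of them, all by surjections. Apply Theorem~\ref{thm:compare}.
\end{proof}

\begin{example}
For non-deterministic timed systems over an alphabet $A$, an arrow $X\to Y$ of $\K$ is a map $X\to\mathcal P\big((A+\{\tau\})\times Y+\{\checkmark\}\big)$, and joins are pointwise unions. The set $(g\circ f)(x)$ contains $(a,z)$ when there are $(b,y)\in f(x)$ and $(c,z)\in g(y)$ with $\{b,c\}=\{a,\tau\}$. It contains $\checkmark$ when $\checkmark\in f(x)$, or when $(\tau,y)\in f(x)$ and $\checkmark\in g(y)$ for some $y$. Each clause is existential and uses at most one element from $f$ and one from $g$. So composition preserves non-empty unions in both arguments, and the corollary applies with $I$ the functions and $J$ the relations.
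\end{example}

The translation of these notions into classical equivalences for particular kinds of system is the subject of \cite[\S\S6--7]{BP19}, and we do not revisit it.

\section{Conclusion}\label{sec:conclusion}

The general saturation theorem follows from one observation: the endomorphisms that satisfy all the inequalities of the adjunction are closed under composition and non-empty joins. Exchanging left and right gives the preservation of strict morphisms, and with it the spectrum.

In the earlier treatments \cite{BMP,Brengos,BP16,BP19}, continuity is part of the proof that saturation exists. Here it serves only to show that the iteration stops at $\omega$.

Weighted and fully probabilistic systems are not left distributive in general, and \cite{BMP,BP19} handle them by embedding $\K$ in a larger category. It would be interesting to know whether their equivalences have a similarly direct description inside $\K$.

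\begin{thebibliography}{10}

\bibitem{AHS}
J.~Ad\'amek, H.~Herrlich and G.~E. Strecker.
\emph{Abstract and Concrete Categories: The Joy of Cats}.
Wiley, 1990.

\bibitem{Brengos}
T.~Brengos.
Lax functors and coalgebraic weak bisimulation.
arXiv:1404.5267.

\bibitem{BMP}
T.~Brengos, M.~Miculan and M.~Peressotti.
Behavioural equivalences for coalgebras with unobservable moves.
\emph{Journal of Logical and Algebraic Methods in Programming}, 84(6):826--852, 2015. arXiv:1411.0090.

\bibitem{BP16}
T.~Brengos and M.~Peressotti.
A uniform framework for timed automata.
In \emph{CONCUR 2016}, LIPIcs 59, pages 26:1--26:15, 2016.

\bibitem{BP19}
T.~Brengos and M.~Peressotti.
Behavioural equivalences for timed systems.
\emph{Logical Methods in Computer Science}, 15(1):17:1--17:41, 2019. arXiv:1711.10233.

\bibitem{Niefield}
S.~Niefield.
Change of base for relational variable sets.
\emph{Theory and Applications of Categories}, 12(7):248--261, 2004.

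\bibitem{Pous}
D.~Pous.
Coinduction all the way up.
In \emph{LICS 2016}, pages 307--316. ACM, 2016.

\bibitem{Pratt}
V.~Pratt.
Action logic and pure induction.
In \emph{Logics in AI (JELIA 1990)}, LNCS 478, pages 97--120. Springer, 1991.

\bibitem{Sobocinski}
P.~Soboci\'nski.
Relational presheaves, change of base and weak simulation.
\emph{Journal of Computer and System Sciences}, 81(5):901--910, 2015.

\bibitem{Wyler}
O.~Wyler.
On the categories of general topology and topological algebra.
\emph{Archiv der Mathematik}, 22:7--17, 1971.

\end{thebibliography}

\end{document}
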